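\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rM}{\mathrm{M}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\rk}{rk}

\title[Monotone functions and the Hasse diagram]{The monoid of monotone functions on a poset\\ through the edges of its Hasse diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

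\begin{abstract}
We give a short proof of the structure theorem of Bruns, Garc\'ia-S\'anchez and Moci for the monoid of natural-valued monotone functions on a finite poset. A function is recorded by its increments along the edges of the Hasse diagram, with a least element adjoined. It is prime exactly when these increments add up to one, so the primes correspond to the bridges of the diagram. The proof uses one auxiliary function for each edge, and the same functions give the facets of the cone and the Gorenstein criterion. Then we recover the results on quasi-arithmetic multiplicities of uniform matroids.
\end{abstract}

\maketitle

\section{Introduction}

The monotone functions from a finite poset $P$ to $\NN=\{0,1,2,\dots\}$ form an additive monoid $\rM(P)$. Up to reversing the order they are Stanley's $P$-partitions \cite{St72}. The generators of the monoid ring appear in \cite{BFLR}, and F\'eray and Reiner \cite{FR} found a presentation and a quadratic initial ideal. The ring is a close relative of the Hibi ring of $P$ \cite{Hibi}.

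Bruns, Garc\'ia-S\'anchez and Moci \cite{BGM} came to $\rM(P)$ from the study of multiplicities on matroids. Their main result is a structure theorem for $\rM(P)$, which they state in several parts: generators, relations, convex hull, Cohen-Macaulay type and prime elements. We prove all the parts. The one with the longest proof, and to our knowledge without a precedent for $P$-partitions, is the characterization of primes \cite[Theorem 17]{BGM}. There necessity is derived from a preliminary criterion by a case analysis. Sufficiency is obtained by repeatedly subtracting supports from an equation, with a check that monotonicity survives each step.

We replace both arguments by a single observation. Adjoin a least element to $P$. For each edge $e$ of the Hasse diagram there is a function $h_e$ that drops by one along $e$ and drops along no other edge. If a monotone function $f$ rises along two edges $e$ and $e'$, then
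$$
(f+h_e)+(f+h_{e'})=f+(f+h_e+h_{e'})
$$
shows that $f$ is not prime. If it rises along one edge only, and by one, then being divisible by $f$ just means rising along that edge, and $f$ is prime. This needs no information on generators, relations or the cone.

Several ingredients are known. That edges index the facets goes back to Stanley \cite{St86}, and they index the prime divisors used to compute the class group of a Hibi ring; see \cite{HHN} and \cite[Section 2.2]{Nak}. Nakajima notes that an edge lying on every maximal chain makes the Hibi ring a polynomial extension \cite[Remark 2.2]{Nak}, an analogue of the easy half of our criterion. The criterion is an instance of the principle that the primes of a Krull monoid are its principal prime divisors \cite{GHK}, although we use none of that theory. The functions $h_e$ are essentially those with which \cite[Theorem 7]{BGM} shows that no inequality of the cone is redundant. Our contribution is to see that they settle the question of primes by themselves. We also shorten the arguments of \cite{BGM} on extremal rays and on the type. The normal form, the Gr\"obner basis and Theorem~\ref{th:alg} are proved along the lines of \cite{FR,BGM}; we include them for completeness and claim no new idea there.

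Section~\ref{sec:monotone} treats an arbitrary finite poset. After the key Lemma~\ref{lem:h} we obtain the generators (Proposition~\ref{prop:gen}), the relations (Theorem~\ref{th:rel}), the cone (Theorem~\ref{th:cone}), the Gorenstein criterion (Theorem~\ref{th:gor}), the type (Proposition~\ref{prop:type}) and the primes (Theorems~\ref{th:prime} and~\ref{th:comb}). A reader interested in primes can go from Lemma~\ref{lem:h} straight to Section~\ref{sec:primes}. Section~\ref{sec:matroids} deals with uniform matroids. No result of \cite{BGM} is used, and the only substantial theorems we quote are those of Hochster and Danilov--Stanley, in Section~\ref{sec:type}. References to \cite{BGM} follow the numbering of the arXiv version.

\section{Monotone functions and their increments}\label{sec:monotone}

Throughout, $P$ is a finite poset and $K$ is a field. Let $\hat P=P\cup\{\hat0\}$, where $\hat0$ is a new least element. An \emph{edge} is a pair $(x,y)$ of elements of $\hat P$ such that $y$ covers $x$, and $E$ is the set of edges. We extend every function $f\colon P\to\QQ$ by $f(\hat0)=0$ and put
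$$
\partial f(x,y)=f(y)-f(x),\qquad (x,y)\in E.
$$
Comparable elements are joined by a chain of edges. So $\partial f$ determines $f$, and $f$ is nonnegative and monotone if and only if $\partial f\ge0$. The monoid and its cone are therefore
$$
\rM(P)=\{f\in\ZZ^P\mid\partial f\ge0\},\qquad \rC(P)=\{f\in\QQ^P\mid\partial f\ge0\}.
$$
For $f,g\in\rM(P)$ we say that $f$ \emph{divides} $g$ if $g-f\in\rM(P)$, that is, if $\partial f\le\partial g$.

We write $\chi_S$ for the indicator function of a set $S$, and $\up x=\{z\in P\mid z\ge x\}$. An \emph{upper set} is a subset $U\subseteq P$ that contains $\up x$ whenever it contains $x$. For such a set, $\partial\chi_U$ is the indicator function of the \emph{cut}
$$
\delta(U)=\{(x,y)\in E\mid x\notin U,\ y\in U\}.
$$

\begin{lemma}\label{lem:h}
For every edge $e$ there is $h_e\in\ZZ^P$ with $\partial h_e(e)=-1$ and $\partial h_e\ge0$ on all other edges. In particular, $h_e\notin\rM(P)$.
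\end{lemma}

\begin{proof}
Let $e=(x,y)$ and $S=\{z\in\hat P\mid z\ge x,\ z\ne y\}$. An edge that leaves $S$ must end at $y$ and start at some $z$ with $x\le z<y$. So $e$ is the only such edge. Take $h_e=\chi_S-\chi_S(\hat0)$.
\end{proof}

\subsection{Generators and near-chains}

The \emph{components} of an upper set $U$ are the connected components of the Hasse diagram restricted to $U$. They are upper sets, and no edge joins two disjoint upper sets. Hence a nonempty upper set is connected exactly when it is \emph{irreducible} in the sense of \cite{BGM}, that is, not a union of two disjoint nonempty upper sets. The components give the only partition of $U$ into irreducible upper sets. Splitting the level sets of $f\in\rM(P)$ into components, we get
\begin{equation}\label{eq:level}
f=\sum_{j\ge1}\ \sum_{I\text{ component of }\{f\ge j\}}\chi_I .
\end{equation}

\begin{proposition}[{\cite[Proposition 2]{BGM}}]\label{prop:gen}
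The functions $\chi_I$, for $I$ an irreducible upper set, are the irreducible elements of $\rM(P)$ and generate it. Each spans an extremal ray of $\rC(P)$. The group generated by $\rM(P)$ is $\ZZ^P$.
\end{proposition}

\begin{proof}
They generate by \eqref{eq:level}. Let $\chi_I=g+g'$ with $g,g'\in\rC(P)$. Then $g$ vanishes outside $I$, and $\partial g$ vanishes on the edges inside $I$. As $I$ is connected, $g=c\chi_I$ with $0\le c\le1$. This proves extremality, and also irreducibility, since $c\in\{0,1\}$ for integral $g$. Finally, the $\chi_{\up x}$ are unitriangular with respect to a linear extension of $P$, and so form a basis of $\ZZ^P$.
\end{proof}

Two sets \emph{overlap} if they meet and neither contains the other. A \emph{near-chain} is a family of irreducible upper sets, no two of which overlap.

\begin{proposition}[{\cite[Section 2]{FR}, \cite[Proposition 3]{BGM}}]\label{prop:nc}
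Each $f\in\rM(P)$ is, in exactly one way, a sum of functions $\chi_I$, possibly repeated, whose sets $I$ form a near-chain.
\end{proposition}

\begin{proof}
The level sets are nested, so \eqref{eq:level} is such a sum. In any such sum the maximal sets are disjoint, so they are the components of $\{f\ge1\}$. Thus two such sums for $f\ne0$ share a term. Cancel it and repeat.
\end{proof}

\subsection{Relations}

Take a variable $x_I$ of degree $|I|$ for each irreducible upper set $I$, and let $\psi$ be the surjection $x_I\mapsto t^{\chi_I}$ from the polynomial ring onto the monoid ring $K[\rM(P)]$. Order the variables so that smaller degrees come first, and use the degree reverse lexicographic order on monomials. If $I$ and $J$ overlap, then $I\cup J$ is connected, and we set
$$
b_{I,J}=x_Ix_J-x_{I\cup J}\prod_{U\text{ component of }I\cap J}x_U .
$$
This lies in $\ker\psi$, because $\chi_I+\chi_J=\chi_{I\cup J}+\chi_{I\cap J}$.

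\begin{theorem}[{\cite[Theorems 4 and 5]{BGM}}]\label{th:rel}
Replacing first terms of the $b_{I,J}$ by second terms, in any order, takes every monomial to the least monomial with the same image. In other words, these relations are a canonical basis for the kernel congruence, and they present $\rM(P)$. The $b_{I,J}$ form a Gr\"obner basis of $\ker\psi$.
\end{theorem}

\begin{proof}
The two terms of $b_{I,J}$ have equal degree, and the least variable involved is one of the $x_U$. So $x_Ix_J$ is the leading term, and each replacement lowers the monomial. The process therefore stops, at a monomial supported on a near-chain. By Proposition~\ref{prop:nc} there is only one of these with a given image, so it is the least monomial with that image.

The leading monomial of a nonzero element of $\ker\psi$ has the same image as a smaller monomial. It thus admits a replacement, and is divisible by the leading term of some $b_{I,J}$.
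\end{proof}

The Hibi ring $H$ has a generator $y_U$ for every upper set $U$, subject to the relations $y_Uy_V=y_{U\cap V}\,y_{U\cup V}$.

\begin{corollary}[{\cite[Theorem 6]{BGM}}]
The ring $K[\rM(P)]$ is a domain of dimension $|P|$, isomorphic to $H/(y_\emptyset-1)$.
\end{corollary}

\begin{proof}
It is a finitely generated subalgebra of $K[\ZZ^P]$ with the same field of fractions, which gives the first claim. In $H/(y_\emptyset-1)$ each $y_U$ is the product of the $y_I$ over the components $I$ of $U$. So the $y_I$ satisfy the relations $b_{I,J}$, and $t^{\chi_I}\mapsto y_I$ defines an inverse to $y_U\mapsto t^{\chi_U}$.
\end{proof}

\subsection{The cone}

\begin{theorem}[{\cite[Theorem 7 and Corollary 8]{BGM}}]\label{th:cone}
The extremal rays of $\rC(P)$ are spanned by the $\chi_I$ with $I$ irreducible. None of the defining inequalities $\partial f(e)\ge0$ can be omitted. The cones spanned by near-chains form a unimodular triangulation of $\rC(P)$.
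\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{prop:gen}. The function $h_e$ violates the inequality of $e$ and no other. Clearing denominators in Proposition~\ref{prop:nc}, we see that every point of $\rC(P)$ is uniquely a positive combination of the $\chi_I$ in a near-chain, and that the coefficients are integers for lattice points. This is the last claim.
\end{proof}

\subsection{The Gorenstein property and the type}\label{sec:type}

We quote the following from \cite[Theorems 6.1.4 and 6.3.5]{BH}. If $M$ is the monoid of lattice points of a pointed, full-dimensional rational cone, then $K[M]$ is a normal domain, it is Cohen-Macaulay (Hochster), and the monomials in the interior of the cone span its canonical module (Danilov, Stanley). In our case the interior lattice points are
$$
\rN(P)=\{f\in\ZZ^P\mid\partial f\ge1\},
$$
the positive, strictly monotone functions. So the Cohen-Macaulay type is the number of elements of $\rN(P)$ that are minimal for divisibility, and the ring is Gorenstein exactly when $\rN(P)=\gamma+\rM(P)$ for some $\gamma$.

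A \emph{level function} is a function $\gamma$ with $\partial\gamma=1$ on all edges. It equals $1$ on the minimal elements of $P$ and increases by $1$ along covers. The poset is \emph{graded} if it has a level function.

\begin{theorem}[{\cite[Theorem 9]{BGM}}]\label{th:gor}
The normal Cohen-Macaulay domain $K[\rM(P)]$ is Gorenstein if and only if $P$ is graded. In that case the level function generates the canonical module.
\end{theorem}

\begin{proof}
If $\partial\gamma=1$, then $\rN(P)=\gamma+\rM(P)$. Conversely, suppose that $\rN(P)=\gamma+\rM(P)$. If $\partial\gamma(e)\ge2$ for some $e$, then $\gamma+h_e\in\rN(P)$, although $h_e\notin\rM(P)$. So $\partial\gamma=1$.
\end{proof}

\begin{proposition}[{\cite[Proposition 11]{BGM}}]\label{prop:type}
Let $m$ be the largest number of elements in a chain of $P$. Suppose that every maximal element lies on a chain with $m$ elements, and that for each $x\in P$ all chains of edges from $x$ up to a maximal element have the same number $c(x)$ of edges. For $\gamma\in\rN(P)$ the following are equivalent:
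\begin{enumerate}[1.]
\item $\gamma$ is minimal in $\rN(P)$;
\item $\gamma=m$ on the maximal elements of $P$;
\item $\gamma(x_i)=i$ for all $i$ and every chain $x_1<\dots<x_m$ in $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
On such a chain $\gamma(x_i)\ge i$, with equality throughout if $\gamma(x_m)=m$. So 2 and 3 are equivalent, and all members of $\rN(P)$ are at least $m$ on the maximal elements. A nonzero member of $\rM(P)$ is positive on some maximal element, so 2 implies 1.

The function $\rho=m-c$ is positive and increases by exactly $1$ along the edges inside $P$. Hence $\gamma-\rho$ is monotone on $P$, and
$$
\gamma=\min(\gamma,\rho)+\max(\gamma-\rho,0)\in\rN(P)+\rM(P).
$$
If $\gamma$ is minimal, the second summand is zero. Then $\gamma\le\rho$, which gives 2.
\end{proof}

\subsection{Primes and bridges}\label{sec:primes}

A nonzero $f\in\rM(P)$ is \emph{prime} if, whenever it divides a sum of two elements of $\rM(P)$, it divides one of them. Let $\one_e$ be the function on $E$ that is $1$ at $e$ and $0$ elsewhere.

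\begin{theorem}\label{th:prime}
A nonzero $f\in\rM(P)$ is prime if and only if $\partial f=\one_e$ for some edge $e$.
\end{theorem}

\begin{proof}
If $\partial f=\one_e$, then $f$ divides $g$ exactly when $\partial g(e)>0$. If this holds for a sum, it holds for one of the summands.

Otherwise there are edges $e,e'$, possibly equal, with $\partial f\ge\one_e+\one_{e'}$. By Lemma~\ref{lem:h} the functions $f+h_e$, $f+h_{e'}$ and $f+h_e+h_{e'}$ belong to $\rM(P)$. So $f$ divides $(f+h_e)+(f+h_{e'})$. It divides neither summand, since $h_e,h_{e'}\notin\rM(P)$.
\end{proof}

The characterization of \cite{BGM} is the same statement, expressed in terms of the order.

\begin{theorem}[{\cite[Theorem 17]{BGM}}]\label{th:comb}
Let $I$ be a nonempty upper set, and let $D$ be the set of elements of $P\setminus I$ that lie below some element of $I$. Then $\chi_I$ is prime if and only if
\begin{enumerate}[1.]
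\item $I=\up v$ for some $v\in P$,
\item every element of $D$ lies below $v$, and
\item $D$ is empty or has a greatest element.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:prime}, $\chi_I$ is prime if and only if $\delta(I)$ is a single edge. Condition 3 says that $\hat D=D\cup\{\hat0\}$ has a greatest element.

Suppose that $\delta(I)=\{(w,v)\}$. Any chain of edges from $x\in\hat D$ up to $z\in I$ uses this edge, so $x\le w<v\le z$. With $x=\hat0$ this gives 1. For general $x$ it gives 2 and $w=\max\hat D$.

Conversely, assume 1--3 and let $w=\max\hat D$. Every $(x,y)\in\delta(I)$ satisfies $x\le w<v\le y$, and so equals $(w,v)$ because $y$ covers $x$. The cut is not empty, since $\chi_I\ne0$.
\end{proof}

A \emph{bridge} of a connected graph is an edge whose removal disconnects it.

\begin{corollary}\label{cor:bridge}
The primes of $\rM(P)$ are the functions $\chi_{\up v}$, where $(w,v)$ runs over the bridges of the Hasse diagram of $\hat P$.
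\end{corollary}

\begin{proof}
A prime is irreducible, so it is some $\chi_I$. Its cut is a single edge $(w,v)$, which is then a bridge, and $I=\up v$ as above. Conversely, remove a bridge $(w,v)$ and let $I$ be the side containing $v$. The other side contains $w$, and hence $\hat0$, since a chain from $\hat0$ up to $w$ avoids the bridge. No edge leaves $I$, so $I$ is an upper set with $\delta(I)=\{(w,v)\}$.
\end{proof}

\begin{example}
Let $P$ be the diamond with $a<b<d$ and $a<c<d$. The only bridge is $(\hat0,a)$, so the only prime is $\chi_P$. The function $f=\chi_{\{d\}}$ rises along $e=(b,d)$ and $e'=(c,d)$. Here $h_e=\chi_{\{b\}}$ and $h_{e'}=\chi_{\{c\}}$, and the proof of Theorem~\ref{th:prime} produces the relation $\chi_{\{b,d\}}+\chi_{\{c,d\}}=\chi_{\{d\}}+\chi_{\{b,c,d\}}$.
\end{example}

The preliminary criterion of \cite{BGM} was not needed above. It can be read off the presentation.

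\begin{theorem}[{\cite[Theorem 13]{BGM}}]\label{th:alg}
Let $I$ be an irreducible upper set. Then $\chi_I$ is prime if and only if $I$ overlaps no irreducible upper set, and $\chi_I$ divides neither $\chi_{G\cup G'}$ nor $\chi_{G\cap G'}$ for any irreducible upper sets $G,G'$ different from $I$.
\end{theorem}

\begin{proof}
A prime that divides a sum of irreducibles is one of them. Applied to $\chi_G+\chi_{G'}=\chi_{G\cup G'}+\chi_{G\cap G'}$ this gives the second condition, and applied to the relations $b_{I,J}$ it gives the first.

Conversely, the two conditions imply that $x_I$ occurs in no $b_{G,G'}$. By Theorem~\ref{th:rel}, if $\chi_I$ occurs in one decomposition of an element into irreducibles, it occurs in all. So if it divides $g+g'$, it occurs in a decomposition of $g$ or of $g'$.
\end{proof}

\section{Multiplicities on uniform matroids}\label{sec:matroids}

\subsection{The poset of a uniform matroid}

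Let $n\ge1$ and $0\le k\le n$. The uniform matroid $\rU(k,n)$ has ground set $[n]=\{1,\dots,n\}$ and rank function $\rk(A)=\min(|A|,k)$. A \emph{quasi-arithmetic multiplicity} is a function $\mu$ from the subsets of $[n]$ to the positive integers with two properties.
\begin{itemize}
\item[(A1)] If adding $i$ to $A$ raises the rank, then $\mu(A)$ divides $\mu(A\cup\{i\})$. Otherwise $\mu(A\cup\{i\})$ divides $\mu(A)$.
\item[(A2)] If $R,F,T$ are disjoint and $\rk(A)=\rk(R)+|A\cap F|$ for all $R\subseteq A\subseteq R\cup F\cup T$, then $\mu(R)\,\mu(R\cup F\cup T)=\mu(R\cup F)\,\mu(R\cup T)$.
\end{itemize}
For a prime number $p$, the $p$-adic valuations of these functions form an additive monoid $\mathcal Q_p(\rU(k,n))$.

As observed in \cite{BGM}, (A2) is automatic here. Indeed, $F\ne\emptyset$ forces $|R|<k$ and $T\ne\emptyset$ forces $|R|\ge k$, so one of $F,T$ is empty. Let $P_{k,n}$ be the poset of subsets of $[n]$ whose Hasse diagram is the $n$-cube, with every edge directed towards the sets of size $k$. Then (A1) says that $\mu$ is monotone on $P_{k,n}$ for divisibility. Taking valuations, and conversely $\mu=p^f$, we get
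$$
\mathcal Q_p(\rU(k,n))=\rM(P_{k,n}).
$$
Its irreducibles are given by Proposition~\ref{prop:gen}. The minimal elements of $P_{k,n}$ are $\emptyset$, if $k>0$, and $[n]$, if $k<n$.

\subsection{Type and primes}

\begin{theorem}[{\cite[Theorems 29 and 30]{BGM}}]\leavevmode
\begin{enumerate}[1.]
\item The monoid $\mathcal Q_p(\rU(k,n))$ is Gorenstein exactly for $k\in\{0,n/2,n\}$.
\item Its type is $n-1$ for $k=n-1\ge1$, and $\sum_{i=1}^{n-3}(n-2-i)^n$ for $k=n-2\ge2$.
\item Let $n\ge2$. For $0<k<n$ it has no primes. For $k\in\{0,n\}$ its only prime is the constant function $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $k>0$, a level function must be $|A|+1$ for $|A|\le k$. If $k<n$, it must be $n-|A|+1$ for $|A|\ge k$. These requirements conflict exactly when $0<k<n$ and $k\ne n-k$. So 1 follows from Theorem~\ref{th:gor}.

For $n/2\le k<n$, Proposition~\ref{prop:type} applies with $m=k+1$. The minimal elements of $\rN(P_{k,n})$ equal $|A|+1$ for $|A|\le k$, and on the larger sets they are arbitrary strictly monotone functions with values in $\{1,\dots,k\}$. For $k=n-1$ we choose one value, at $[n]$. For $k=n-2$ we choose a value $i$ at $[n]$, and then $n$ values in $\{i+1,\dots,n-2\}$. This gives 2.

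For $n\ge2$ each edge of the cube lies on a square, so a bridge must start at $\hat0$. If $0<k<n$, there are two edges at $\hat0$, and they lie on a cycle. Otherwise there is just one, and it is a bridge. Now 3 follows from Corollary~\ref{cor:bridge}.
\end{proof}

\begin{remark}
The hypothesis $n\ge2$ is not stated in \cite[Theorem 30]{BGM}, but it is needed. For $n=1$ the poset is a chain with two elements, the monoid is isomorphic to $\NN^2$, and there are two primes.
\end{remark}

\end{document}
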